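\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}

\title{Sharp Speed Limits for Sequences of\\Orthogonal Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an isolated quantum system with mean energy $E$ above its ground state passes through $N$ mutually orthogonal states within time $T$. We prove that $ET\ge\pi\hbar(N-1)^2/N$, assuming neither periodicity nor equal time steps. Equality forces equal steps and a uniform distribution on $N$ equally spaced energy levels. The case $N=2$ is the Margolus--Levitin theorem; the general case was asserted by Margolus on heuristic and numerical grounds. We also prove the corresponding extension of the Mandelstam--Tamm bound, with its equality case. The proofs integrate one-sided trigonometric approximations against the energy distribution. Their main step shows that every change in the length of consecutive time steps has a definite cost in energy.
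\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 81Q10; Secondary 42A05, 42A82, 60E10.

\smallskip
\noindent\textit{Key words and phrases.}
Quantum speed limits, orthogonal exponentials, characteristic functions, one-sided approximation.

\section{Introduction and main results}

An isolated quantum system with mean energy $E$ above its ground state needs time at least $\pi/(2E)$ to reach a state orthogonal to the initial one; throughout, $\hbar=1$. This is the theorem of Margolus and Levitin \cite{ML}. The question posed in their paper is more general: how many \emph{mutually} orthogonal states can the system visit in a given time? The equal superposition of the lowest $N$ levels of a harmonic oscillator visits $N$ such states at equal intervals $\tau$. Its energy distribution is
\begin{equation}\label{eq:extremal}
 \mu_{N,\tau}=\frac1N\sum_{j=0}^{N-1}\delta_{2\pi j/(N\tau)}.
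\end{equation}
Margolus asserted that no system with the same mean energy is faster, whatever its spectrum and however the $N$ times are placed \cite[equation~(3)]{M1}; see also \cite{M2}.

For a probability measure $\mu$ on $\R$, put $\varphi(t)=\int e^{itx}\,d\mu(x)$. We call $t_1<\cdots<t_N$ \emph{orthogonal times} for $\mu$ if
\begin{equation}\label{eq:orth}
 \varphi(t_j-t_l)=0\qquad(j\ne l).
\end{equation}
When $\mu$ is the spectral measure of a Hamiltonian $H$ in a unit vector $\psi$, this says that the vectors $e^{-it_jH}\psi$ are mutually orthogonal. The differences $t_{j+1}-t_j$ are the \emph{gaps}. We write $T=t_N-t_1$ for their sum and $\tau=T/(N-1)$ for their mean. Our first theorem proves Margolus's assertion.

\begin{theorem}\label{thm:mean}
Let $N\ge2$, and let $\mu$ be a probability measure on $[0,\infty)$ with finite mean $E$. If $t_1<\cdots<t_N$ are orthogonal times for $\mu$, then
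\begin{equation}\label{eq:mean}
 ET\ge\pi\,\frac{(N-1)^2}{N}.
\end{equation}
Equality occurs exactly when all gaps equal $\tau$ and $\mu=\mu_{N,\tau}$.
\end{theorem}

The older bound of Mandelstam and Tamm \cite{MT} uses the standard deviation of the energy in place of its mean. Margolus predicted the same extremizer for this quantity, and the second theorem confirms it.

\begin{theorem}\label{thm:var}
Let $N\ge2$, and let $\mu$ be a probability measure on $\R$ with finite standard deviation $\Delta$. If $t_1<\cdots<t_N$ are orthogonal times for $\mu$, then
\begin{equation}\label{eq:var}
 \Delta\cdot T\ge\frac{\pi(N-1)}{\sqrt3}\sqrt{1-\frac1{N^2}}.
\end{equation}
Equality occurs exactly when all gaps equal $\tau$ and $\mu$ is a translate of $\mu_{N,\tau}$. If the gaps are not all equal, then
\begin{equation}\label{eq:var-unequal}
 \Delta\cdot T>\frac{\pi(N-1)}{\sqrt3}.
\end{equation}
\end{theorem}

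Margolus and Levitin proved \eqref{eq:mean} for an exact cycle of $N$ states traversed at a constant rate \cite[Appendix~A]{ML}. That hypothesis confines the spectrum to an arithmetic progression. Without it, applying their two-state bound to each gap gives $ET\ge\pi(N-1)/2$, which is asymptotically half of \eqref{eq:mean}. Margolus \cite{M1,M2} proved the analogous bounds for other moments along such cycles. He supported their extension to arbitrary evolutions by informal arguments and by linear programming experiments. We know of no earlier proof of either theorem for any $N\ge3$. For $N=2$, the equality cases are in \cite{LT}, and extensions to other moments and to partial overlap are in \cite{ZZ,HS}. A recent treatment of the two-state bounds through spectral measures is \cite{Smolic}.

Theorem~\ref{thm:mean} answers the counting question exactly, for mixed states as well as pure ones.

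\begin{corollary}\label{cor:count}
Fix $E,T>0$. Among all time-independent Hamiltonians $H\ge0$ and all initial states of mean energy at most $E$, the largest number of mutually orthogonal states visited during a closed time interval of length $T$ is the largest integer $N\ge1$ with
\begin{equation}\label{eq:count}
 N+\frac1N\le2+\frac{ET}{\pi}.
\end{equation}
\end{corollary}

If all gaps equal $1$, condition \eqref{eq:orth} says that the first $N-1$ Fourier coefficients of $\mu$ modulo $2\pi$ vanish. This case is close to classical results. The inequality for the mean then follows from Vaaler's one-sided approximation of the sawtooth function \cite{Vaaler}, and the one for the variance from its analogue for the second Bernoulli function \cite{Carneiro}. We derive both approximations below, because we need their error terms in a particular form.

Unequal gaps are the main difficulty. The frequencies $t_j-t_l$ may be incommensurable, so the problem no longer lives on a circle. Moreover, $\varphi$ need not be analytic, and estimates for the zeros of bandlimited functions such as \cite{Logan} do not apply. Margolus observed numerically that two nearly equal gaps act like a double zero and raise the minimal energy by a jump \cite{M1}. We prove a local inequality that captures this effect: $k$ equal gaps followed by a different one have total length at least $(k+1)\pi/E$. Every sequence of gaps splits into such blocks and a final run of equal gaps.

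Section~\ref{sec:equal} sets up the interpolation formulas and treats equal gaps. Section~\ref{sec:three} proves the local inequality for $k=1$. Section~\ref{sec:runs} proves it for all $k$ and deduces Theorem~\ref{thm:mean}. The variance is treated in Section~\ref{sec:variance}, and Section~\ref{sec:consequences} contains the consequences and examples.

\section{Interpolation and equally spaced times}\label{sec:equal}

Translating $\mu$ does not move the zeros of $\varphi$. Dilating $\mu$, with the inverse dilation of the times, preserves $ET$ and $\Delta\cdot T$. We use both normalizations freely.

Let $k\ge1$ and $r=k+1$, and let $\TT_k$ be the space of real trigonometric polynomials of degree at most $k$. A run of $k$ gaps of length $1$ gives
\begin{equation}\label{eq:run}
 \varphi(1)=\cdots=\varphi(k)=0.
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
Suppose that $\mu$ satisfies \eqref{eq:run}, and let $\nu$ be a translate of $\mu_{r,1}$. Let $f$ be continuous and $\mu$-integrable. If some $p\in\TT_k$ satisfies $p\le f$ on $\supp\mu$ and $p=f$ on $\supp\nu$, then
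\[
 \int f\,d\mu\ge\int f\,d\nu.
\]
If also $p<f$ on $\supp\mu\setminus\supp\nu$, then equality forces $\mu=\nu$.
\end{lemma}

\begin{proof}
Both $\int p\,d\mu$ and $\int p\,d\nu$ equal the constant term of $p$, which gives the inequality. In the case of equality, $\mu$ is carried by the $r$ atoms of $\nu$. By \eqref{eq:run}, the discrete Fourier transform of its masses vanishes at all nonzero frequencies, so the masses are equal.
\end{proof}

We construct $p$ by interpolation in the variable $z=\sin^2(y/2)$. Put
\[
 \alpha_n=\frac{4^n(n!)^2}{(2n+1)!},\qquad
 \Pi_n(s)=\prod_{j=1}^n\Bigl(1-\frac{s^2}{j^2}\Bigr).
\]
The sequence $\alpha_n$ is positive and decreasing. The classical identity $\cos sy={}_2F_1(-s,s;\frac12;z)$ \cite[\S15.4]{DLMF}, its derivative, and their limits as $s\to0$ give, for $|y|<\pi$,
\begin{align}
 \cos sy&=1-2s^2\sum_{n\ge0}\frac{\alpha_n\Pi_n(s)}{n+1}z^{n+1},
 & y^2&=4\sum_{n\ge0}\frac{\alpha_n}{n+1}z^{n+1},\label{eq:even}\\
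 \sin sy&=s\sin y\sum_{n\ge0}\alpha_n\Pi_n(s)z^n,
 & y&=\sin y\sum_{n\ge0}\alpha_nz^n.\label{eq:odd}
\end{align}

Let $h_l$ denote the complete homogeneous symmetric polynomial of degree $l$. Take nodes $w_1,\ldots,w_m\in[0,1)$, not necessarily distinct, and a power series converging in the unit disc. Newton's interpolation formula gives a polynomial $P$ of degree less than $m$ with
\begin{equation}\label{eq:newton}
 \sum_{n\ge0}c_nz^n=P(z)+\prod_{j=1}^m(z-w_j)\sum_{n\ge m}c_nh_{n-m}(w_1,\ldots,w_m,z)
 \qquad(0\le z<1).
\end{equation}
Here we use that $h_{n-m}$ is the divided difference of $z^n$ at $m+1$ points. Cauchy's formula justifies taking divided differences termwise.

For the mean energy we use the points
\begin{equation}\label{eq:nodes}
 y_j=-\pi+\frac{2\pi j}{r}\qquad(0\le j\le k).
\end{equation}
Set $z_j=\sin^2(y_j/2)$ and $\omega(z)=\prod_{j=1}^k(z-z_j)$; the point $y_0$ is omitted from the product. Then $\omega(1)=\prod_{j=1}^k\sin^2(\pi j/r)=r^2/4^k$. Define
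\begin{equation}\label{eq:Ku}
 K(y)=\frac{\omega(z)}{\omega(1)},\qquad
 u_n(y)=\alpha_n\,\omega(1)\,h_{n-k}(z_1,\ldots,z_k,z)\sin y\quad(n\ge k).
\end{equation}
Since $y_{r-j}=-y_j$, every nonzero root of $\omega$ is double. Thus $K$ is a nonnegative element of $\TT_k$ with $K(\pm\pi)=1$, and its zeros in $[-\pi,\pi]$ are $y_1,\ldots,y_k$. It is a normalized Fej\'er kernel. By \eqref{eq:newton}, for each bounded real sequence $c_n$ there is an odd $q\in\TT_k$ such that
\begin{equation}\label{eq:odd-error}
 \sin y\sum_{n\ge0}c_n\alpha_nz^n=q(y)+K(y)\sum_{n\ge k}c_nu_n(y)\qquad(|y|<\pi).
\end{equation}

\begin{lemma}\label{lem:u}
The functions $u_n$ are odd. For $0\le y<\pi$,
\[
 u_n(y)\ge0,\qquad \sum_{n\ge k}u_n(y)\le y.
\]
If $k\ge2$, then also $u_k(y)\le\pi/10$.
\end{lemma}

\begin{proof}
Oddness and positivity are clear. We have
\[
 h_{n-k}(z_1,\ldots,z_k,z)=\sum_{l+m=n-k}h_l(z_1,\ldots,z_k)z^m,
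 \qquad \sum_{l\ge0}h_l(z_1,\ldots,z_k)=\frac1{\omega(1)}.
\]
Since $\alpha_{k+l+m}\le\alpha_m$, the sum of the $u_n(y)$ is at most $\sin y\sum_m\alpha_mz^m=y$. Finally, $u_k\le\alpha_k\omega(1)=(r!)^2/(2r-1)!$. This decreases with $r$ and equals $3/10$ when $r=3$.
\end{proof}

\begin{proposition}[Equal gaps]\label{prop:equal}
Let $\mu$ be a probability measure on $[0,\infty)$ with finite mean $E$ that satisfies \eqref{eq:run}. Then $E\ge\pi k/(k+1)$, with equality only for $\mu=\mu_{k+1,1}$.
\end{proposition}

\begin{proof}
Work in the coordinate $y=x-\pi\ge-\pi$. The uniform measure $\nu$ on the points \eqref{eq:nodes} has mean $-\pi/r$. By \eqref{eq:odd}, \eqref{eq:odd-error} and Lemma~\ref{lem:u}, we can write $y=q(y)+K(y)U(y)$ with $|U(y)|\le|y|$ for $|y|<\pi$. Take $p=q-\pi K$. Then $p(-\pi)=-\pi$, and
\[
 y-p(y)=K(y)\bigl(U(y)+\pi\bigr)\ge0\qquad(|y|<\pi),
\]
with equality exactly at $y_1,\ldots,y_k$. Periodicity of $p$ gives $y-p(y)\ge2\pi$ for $y\ge\pi$. Lemma~\ref{lem:compare} yields $E-\pi\ge-\pi/r$, together with the equality case.
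\end{proof}

\section{Three times with unequal gaps}\label{sec:three}

Three equally spaced orthogonal times require $ET\ge4\pi/3$. As soon as the two gaps differ, however slightly, the lower bound jumps to $2\pi$.

\begin{proposition}\label{prop:three}
Let $\mu$ be a probability measure on $[0,\infty)$ with finite mean $E$. If $g,g'>0$ are distinct and $\varphi$ vanishes at $g$, $g'$ and $g+g'$, then $E(g+g')\ge2\pi$.
\end{proposition}

\begin{proof}
Rescale so that the zeros are $1-\varepsilon$, $1+\varepsilon$ and $2$, with $0<\varepsilon<1$. We must show that $E\ge\pi$. Proposition~\ref{prop:equal} with $k=1$ gives $E(1-\varepsilon)\ge\pi/2$, so we may assume $\varepsilon<1/2$. Put
\[
 \sigma(y)=\frac{\sin\varepsilon y}{\varepsilon},\qquad
 \gamma(y)=\cos\varepsilon y,\qquad
 \rho=\frac{\pi\varepsilon}{\sin\pi\varepsilon},\qquad
 d=\varepsilon\cot\frac{\pi\varepsilon}2,
\]
and let $\lambda=1-2\varepsilon$ and $\delta=3\lambda/16$. We shall use
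\begin{equation}\label{eq:constants}
 \rho\ge1,\qquad \cos\pi\varepsilon\ge\lambda,\qquad
 d=\frac{\rho(1+\cos\pi\varepsilon)}{\pi}\le\frac2\pi.
\end{equation}
Define
\[
 f(y)=y+\rho\,\sigma(y)\cos y+\bigl(d\,\sigma(y)-(1+\rho)\gamma(y)\bigr)\sin y.
\]
We claim that
\begin{equation}\label{eq:certificate}
 F(y):=f(y)+\delta\,(y+\pi\cos2y)\ge0\qquad(y\ge-\pi).
\end{equation}
The function $F(y)-(1+\delta)y$ is a linear combination of exponentials with frequencies $\pm(1-\varepsilon)$, $\pm(1+\varepsilon)$ and $\pm2$. Integrating $F(x-\pi)$ against $\mu$ therefore gives $(1+\delta)(E-\pi)\ge0$, as required. It remains to prove \eqref{eq:certificate}.

\smallskip\noindent\emph{Step 1: lower bounds for $f$ on $[-\pi,\pi]$.}
Let $R(y)=y/\sigma(y)$, so that $R(\pi)=\rho$. Using $\cot y+1/\sin y=\cot(y/2)$, we obtain
\[
 f(y)=\sigma(y)\sin y\,\bigl(d-\Psi(y)\bigr),\qquad
 \Psi(y)=\frac{\rho-R(y)}{\sin y}+(1+\rho)\varepsilon\cot\varepsilon y-\rho\cot\frac y2.
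\]
The poles at $0$ cancel, and the singularities at $\pm\pi$ are removable. Hence $\Psi$ is odd and analytic for $|y|<2\pi$.

Its Taylor coefficients are nonnegative. Indeed, the first term of $\Psi$ equals
\[
 \frac{R(\pi)-R(y)}{\pi^2-y^2}\cdot\frac{\pi^2}{y}\prod_{m\ge2}\Bigl(1-\frac{y^2}{\pi^2m^2}\Bigr)^{-1},
\]
and all factors have nonnegative coefficients, because $R$ is a series in $y^2$ with nonnegative coefficients. For the other two terms, write $\cot w=1/w-\sum_{n\ge1}\beta_nw^{2n-1}$ with $\beta_n>0$. Their combined coefficient of $y^{2n-1}$ is
$\beta_n\bigl(2\rho\,4^{-n}-(1+\rho)\varepsilon^{2n}\bigr)\ge0$.

Since $R'(\pi)=\rho/\pi-\rho\varepsilon\cot\pi\varepsilon$, we have
\[
 \Psi(\pi)=R'(\pi)+(1+\rho)\varepsilon\cot\pi\varepsilon
 =\frac\rho\pi+\varepsilon\cot\pi\varepsilon=d.
\]
It follows that $0\le\Psi(y)\le dy/\pi$ on $[0,\pi]$. On that interval $\sigma(y)\ge y/\rho$, so $d\,\sigma(y)\ge2\lambda y/\pi$ by \eqref{eq:constants}. Therefore
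\begin{equation}\label{eq:f-lower}
 f(y)\ge\frac{2\lambda}{\pi^2}\,y(\pi-y)\sin y,\qquad
 f(-y)\ge\frac{2\lambda}{\pi}\,y\sin y\qquad(0\le y\le\pi).
\end{equation}

\smallskip\noindent\emph{Step 2: positivity of $F$ on $[-\pi,\pi]$.}
Let $0\le y\le\pi$. The standard inequality $\sin y\le4y(\pi-y)/\pi^2$ gives $f(y)\ge\frac\lambda2\sin^2y$. Also
\[
 y+\pi\cos2y=y+\pi-2\pi\sin^2y\ge(1-\pi)\sin^2y.
\]
Since $3(\pi-1)/16<1/2$, we conclude that $F(y)\ge0$.

For negative arguments we use $\sin y\le\frac12+\frac38y$. To see this, note that $\sin y-\frac38y$ is largest at $\arccos\frac38>\frac{3\pi}8$, where its value is below $\frac{\sqrt{55}}8-\frac{9\pi}{64}<0.49$. By \eqref{eq:f-lower} and $\pi-y\ge(\pi-y)\sin y$,
\[
 \frac{F(-y)}\lambda
 \ge\sin y\Bigl(\frac{2y}\pi+\frac3{16}(\pi-y)-\frac{3\pi}8\sin y\Bigr)
 \ge y\sin y\Bigl(\frac2\pi-\frac3{16}-\frac{9\pi}{64}\Bigr).
\]
The last constant exceeds $0.007$, so $F(-y)\ge0$.

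\smallskip\noindent\emph{Step 3: positivity of $F$ on $[\pi,\infty)$.}
Put $\kappa=\rho\cos\pi\varepsilon=\pi\varepsilon\cot\pi\varepsilon$, so that $\lambda\le\kappa\le1$. The addition formulas give
\begin{align*}
 f(\pi+u)={}&\pi-\pi\gamma(u)\cos u-(d+\pi\varepsilon^2)\sigma(u)\sin u\\
 &+u-\kappa\,\sigma(u)\cos u-(1-\kappa)\gamma(u)\sin u.
\end{align*}
Write $d+\pi\varepsilon^2=d_0+d_1$, where $d_0=\min(d+\pi\varepsilon^2,\pi\varepsilon)$. By Cauchy--Schwarz,
\[
 \pi\gamma(u)\cos u+d_0\,\sigma(u)\sin u\le\pi.
\]
Moreover, $0\le d_1\le2\lambda/\pi$, since $d-\pi\varepsilon(1-\varepsilon)\le2/\pi-\pi\varepsilon/2\le2\lambda/\pi$. Consequently
\[
 d_1^2\le\frac4{\pi^2}\lambda^2\le\frac{105}{256}\lambda^2\le2\kappa\delta+\delta^2,
\]
and so $|\kappa\cos u+d_1\sin u|\le\kappa+\delta$. For $u\ge0$, both $|\sigma(u)|$ and $|\sin u|$ are at most $u$. Hence
\[
 f(\pi+u)\ge u-(\kappa+\delta)u-(1-\kappa)u=-\delta u.
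\]
This gives $F(\pi+u)\ge\delta\pi(1+\cos2u)\ge0$.
\end{proof}

\section{Runs of equal gaps and the mean energy bound}\label{sec:runs}

For longer runs we perturb the proof of Proposition~\ref{prop:equal} by one more frequency. For $0<s<n+1$, define
\begin{equation}\label{eq:Q}
 Q_n(s)=\prod_{j>n}\Bigl(1-\frac{s^2}{j^2}\Bigr)^{-1}.
\end{equation}
This quantity is at least $1$, increases with $s$, and decreases with $n$. When $s$ is not an integer, Euler's product gives $Q_n(s)=\pi s\,\Pi_n(s)/\sin\pi s$. We write $v_+=\max(v,0)$.

\begin{lemma}[One additional zero]\label{lem:extra}
Let $k\ge2$, and let $\mu$ be a probability measure on $[0,\infty)$ with finite mean $E$ that satisfies \eqref{eq:run}. Suppose that $\varphi(s)=0$ for some noninteger $s\in(0,r)$. If $a,b\ge0$, $a^2+b^2\le1$, and
\begin{equation}\label{eq:admissible}
 \bigl(aQ_k(s)-1\bigr)_++9\bigl(aQ_{k+1}(s)-1\bigr)_+\le10(1-a),
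\end{equation}
then
\begin{equation}\label{eq:extra}
 E\ge\pi-\frac\pi r\Bigl(1-a-b\cot\frac{\pi s}r\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Again use $y=x-\pi$, and let $\nu$ be uniform on the points \eqref{eq:nodes}. Set
\[
 f(y)=y+\frac{\pi}{\sin\pi s}\,(b\cos sy-a\sin sy).
\]
The integral of $f$ against $\mu$ is $E-\pi$. A geometric sum gives
\[
 \int e^{isy}\,d\nu=e^{-i\pi s/r}\frac{\sin\pi s}{r\sin(\pi s/r)},
 \qquad\text{so}\qquad
 \int f\,d\nu=-\frac\pi r\Bigl(1-a-b\cot\frac{\pi s}r\Bigr).
\]
Furthermore, $f(y+2\pi)-f(y)\ge2\pi\bigl(1-\sqrt{a^2+b^2}\bigr)\ge0$. By Lemma~\ref{lem:compare}, it suffices to find $p\in\TT_k$ with $p\le f$ on $[-\pi,\pi]$ and $p=f$ at $y_0,\ldots,y_k$.

By \eqref{eq:odd} and \eqref{eq:odd-error}, the odd part of $f$ is $q+KU$, where $q\in\TT_k$ is odd and
\[
 U(y)=\sum_{n\ge k}\bigl(1-aQ_n(s)\bigr)u_n(y).
\]
Since $q(\pm\pi)=0$ and $K(\pm\pi)=1$, the function $U$ extends continuously with $U(\pm\pi)=\pm\pi(1-a)$. For $0\le y<\pi$, Lemma~\ref{lem:u} and $Q_n\ge1$ give $U(y)\le\pi(1-a)$. Let $A\ge B$ be the two positive parts in \eqref{eq:admissible}. The same lemma gives
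\[
 -U(y)\le Au_k(y)+B\bigl(\pi-u_k(y)\bigr)\le\frac\pi{10}(A+9B)\le\pi(1-a).
\]
As $U$ is odd, $|U|\le\pi(1-a)$ on $[-\pi,\pi]$.

By \eqref{eq:even}, the coefficient of $z^{n+1}$ in the even part of $f$ is $-2bs\,\alpha_nQ_n(s)/(n+1)\le0$ for $n\ge k$. Apply \eqref{eq:newton} with the nodes $z_1,\ldots,z_k$. The term $z^k$ contributes a constant to the last sum there, and each higher term contributes a nonincreasing function of $z$. The even part is thus $P(z)+K(y)V(z)$, where $\deg P<k$ and $V$ is nonincreasing. This identity also shows that $V$ extends continuously to $z=1$.

Now take $p=q+P(z)+\bigl(V(1)-\pi(1-a)\bigr)K\in\TT_k$. On $[-\pi,\pi]$,
\[
 f-p=K\cdot\bigl(U+\pi(1-a)+V(z)-V(1)\bigr)\ge0.
\]
The first factor vanishes at $y_1,\ldots,y_k$, and the second at $y_0=-\pi$.
\end{proof}

\begin{proposition}[A run followed by a different gap]\label{prop:block}
Let $\mu$ be a probability measure on $[0,\infty)$ with finite mean $E$. Suppose that $0,g,\ldots,kg,kg+g'$ are orthogonal times for $\mu$, where $k\ge1$ and $g,g'>0$ are distinct. Then
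\begin{equation}\label{eq:block}
 E(kg+g')\ge(k+1)\pi.
\end{equation}
\end{proposition}

\begin{proof}
The case $k=1$ is Proposition~\ref{prop:three}. Let $k\ge2$, rescale so that $g=1$, and write $s=g'$.

If $s<1$, Proposition~\ref{prop:three} applied to the last three times gives $E(1+s)\ge2\pi$. In particular $E>\pi$, and \eqref{eq:block} follows on adding $(k-1)E$. If $s\ge5/2$, use Proposition~\ref{prop:equal} and $k(k+\frac52)\ge(k+1)^2$. If $s=2$, then $\varphi$ vanishes at $1,\ldots,k+2$, so that proposition gives $E(k+2)\ge\pi(k+2)^2/(k+3)>(k+1)\pi$.

There remains $1<s<5/2$ with $s\ne2$. Put $\theta(s)=(5-2s)/(2+s)$, a decreasing function. We shall find $a,b\ge0$ with $a^2+b^2\le1$ such that
\begin{gather}
 \bigl(aQ_2(s)-1\bigr)_++9\bigl(aQ_3(s)-1\bigr)_+\le10(1-a),\label{eq:need1}\\
 a+b\cot\frac{\pi s}3\ge\theta(s).\label{eq:need2}
\end{gather}
These conditions suffice for every $k\ge2$. Indeed, \eqref{eq:need1} implies \eqref{eq:admissible}, and \eqref{eq:need2} implies
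\[
 1-a-b\cot\frac{\pi s}r\le1-\theta(s)=\frac{3(s-1)}{2+s}\le\frac{r(s-1)}{k+s}.
\]
Lemma~\ref{lem:extra} then gives $E\ge\pi-\pi(s-1)/(k+s)=\pi r/(k+s)$.

We have
\[
 Q_2(s)=\frac{\pi s(1-s^2)(4-s^2)}{4\sin\pi s},\qquad
 Q_3(s)=\Bigl(1-\frac{s^2}9\Bigr)Q_2(s).
\]
For $s\le4/3$, choose $a$ and $b$ from the table below. The bounds in the last four columns follow by monotonicity from the values at the endpoints.
\[
\begin{array}{c|cc|cccc}
 s & a & b & Q_2\le & Q_3\le & \cot(\pi s/3)\ge & \theta\le\\ \hline
 (1,\,7/6] & 0.78 & 0.62 & 1.75 & 1.49 & 0.36 & 1\\
 (7/6,\,4/3] & 0.73 & 0.68 & 2.10 & 1.68 & 0.17 & 0.843
\end{array}
\]
In both rows $a^2+b^2<1$. The left side of \eqref{eq:need1} is at most $1.83<2.2$ in the first row and $2.58<2.7$ in the second. The left side of \eqref{eq:need2} is at least $1.003$ and $0.845$, respectively.

For $s>4/3$, take $a=\theta(s)\le7/10$ and $b=0$, so that \eqref{eq:need2} holds. Write $s=3/2+v$, where $-1/6<v<1$. The product formula for the cosine gives
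\[
 \frac{\cos\pi v}{1-4v^2}=\prod_{j\ge1}\Bigl(1-\frac{4v^2}{(2j+1)^2}\Bigr)
 \ge1-\Bigl(\frac{\pi^2}2-4\Bigr)v^2\ge1-v^2.
\]
Therefore
\[
 aQ_2(s)=\frac\pi{32}(3+2v)(5+2v)(1-v)\,\frac{1-4v^2}{\cos\pi v}
 \le\frac\pi{32}\Bigl(12+4v+\frac3{1+v}\Bigr).
\]
The right side is convex in $v$. Its values at $-1/6$, $1/2$ and $1$ show that $aQ_2\le\pi/2$ for $s<2$ and $aQ_2\le7/4$ for $s>2$. In the first case $aQ_3\le65\pi/162<1.261$, and the left side of \eqref{eq:need1} is at most $2.92$. In the second case $aQ_3\le35/36$, and the left side is at most $3/4$. The right side is at least $3$, so \eqref{eq:need1} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Read the $N-1$ gaps from left to right. If they are not all equal, remove the maximal initial run of equal gaps together with the gap that follows it. Repeat until the remaining $m\ge0$ gaps are all equal. Proposition~\ref{prop:block} applies to each removed block, and Proposition~\ref{prop:equal} applies to the final run if $m\ge1$. Adding these estimates gives
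\[
 ET\ge\pi(N-1-m)+\frac{\pi m^2}{m+1}=\pi\Bigl(N-2+\frac1{m+1}\Bigr).
\]
Since $m\le N-1$, this proves \eqref{eq:mean}. Equality requires $m=N-1$, and Proposition~\ref{prop:equal} then identifies $\mu$ as $\mu_{N,\tau}$. Conversely, this measure has mean $\pi(N-1)/(N\tau)$, and its characteristic function vanishes at $\tau,\ldots,(N-1)\tau$.
\end{proof}

\section{The variance bound}\label{sec:variance}

For the variance only the even series \eqref{eq:even} are needed, and a single estimate covers runs of every length.

\begin{lemma}\label{lem:var}
Let $k\ge1$, and let $\mu$ be a probability measure on $\R$ with finite standard deviation $\Delta$ that satisfies \eqref{eq:run}. Then
\begin{equation}\label{eq:var-equal}
 \Delta^2\ge\frac{\pi^2}3\Bigl(1-\frac1{r^2}\Bigr),
\end{equation}
with equality exactly for translates of $\mu_{r,1}$. If also $\varphi(s)=0$ for some $s\in(1,2)$, then
\begin{equation}\label{eq:var-extra}
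 \Delta^2\ge\frac{\pi^2}3\Bigl(1-\frac1{r^2}\Bigr)+\frac2{s^2}-\frac12.
\end{equation}
\end{lemma}

\begin{proof}
Translate $\mu$ to have mean zero. Let $\nu$ be uniform on the points $\xi_j=(2j-k)\pi/r$, $0\le j\le k$. Its second moment is the right side of \eqref{eq:var-equal}. We apply \eqref{eq:newton} with the $r$ nodes $\sin^2(\xi_j/2)$. By symmetry, the product in that formula is nonnegative for $z\in[0,1]$. As a function of $y\in[-\pi,\pi]$, it vanishes only at the $\xi_j$.

The series for $y^2$ in \eqref{eq:even} has positive coefficients. Hence the interpolant $p=P(z)\in\TT_k$ satisfies $p\le y^2$ on $[-\pi,\pi]$, with equality exactly at the $\xi_j$. By periodicity, $p<y^2$ for $|y|>\pi$. Lemma~\ref{lem:compare} gives \eqref{eq:var-equal} and its equality case.

For \eqref{eq:var-extra}, use
\[
 f(y)=y^2+\frac{2\cos sy}{s^2\,\Pi_k(s)}.
\]
For $n\ge k$, its coefficient of $z^{n+1}$ is
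\[
 \frac{4\alpha_n}{n+1}\Bigl(1-\frac{\Pi_n(s)}{\Pi_k(s)}\Bigr),
\]
which is nonnegative because $s<r$. Thus the interpolant of $f$ lies below $f$ on $[-\pi,\pi]$ and agrees with it at the $\xi_j$.

To extend the inequality to $\R$, write $y=w+2\pi m$ with $|w|\le\pi$ and $m$ an integer. Then $y^2-w^2=2\pi|m|\,|y+w|$, and $|\sin\pi s|\le\pi s\,|\Pi_k(s)|$ by \eqref{eq:Q}. It follows that
\[
 |\cos sy-\cos sw|=2\Bigl|\sin\frac{s(y+w)}2\,\sin\pi sm\Bigr|
 \le s\,|y+w|\,|m|\,|\sin\pi s|
 \le\frac{s^2|\Pi_k(s)|}2\,(y^2-w^2).
\]
Hence $f(y)\ge f(w)$, and Lemma~\ref{lem:compare} gives
\[
 \Delta^2-\frac{\pi^2}3\Bigl(1-\frac1{r^2}\Bigr)
 \ge\frac2{s^2\Pi_k(s)}\cdot\frac{\sin\pi s}{r\sin(\pi s/r)}
 =\frac2{s^2}\prod_{j>r,\ r\nmid j}\Bigl(1-\frac{s^2}{j^2}\Bigr).
\]
The sum of $j^{-2}$ over these indices is $\pi^2/8-1$ for $r=2$, is $4\pi^2/27-5/4$ for $r=3$, and is less than $1/r$ in general. It is therefore always less than $1/4$, and the product is at least $1-s^2/4$.
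\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
For equal gaps, apply \eqref{eq:var-equal} with $r=N$. It remains to prove \eqref{eq:var-unequal}, which says that $\Delta^2\tau^2>\pi^2/3$.

Rescale so that the smallest gap is $1$. Let $k$ be the length of the longest run of unit gaps, so that \eqref{eq:run} holds. Let $\ell\ge1$ be the number of other gaps and $s>1$ the smallest of them. There are at most $(\ell+1)k\le2\ell k$ unit gaps. Thus $N-1\le\ell(2r-1)$, and
\[
 \tau\ge1+\frac{s-1}{2r-1}.
\]

If $s\ge3/2$, then $\tau^2>1+1/(2r-1)\ge r^2/(r^2-1)$, and \eqref{eq:var-equal} suffices. If $s<3/2$ and $r\ge3$, then
\[
 \frac2{s^2}-\frac12>\frac7{18}>\frac{\pi^2}{27}\ge\frac{\pi^2}{3r^2},
\]
so \eqref{eq:var-extra} gives $\Delta^2>\pi^2/3$. Finally, let $s<3/2$ and $r=2$. Then \eqref{eq:var-extra} gives $\Delta^2\ge1.9(1+s^{-2})\ge3.8/s$, while $\tau^2\ge(2+s)^2/9\ge8s/9$. The product exceeds $3.37>\pi^2/3$.
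\end{proof}

\section{Consequences for quantum evolutions}\label{sec:consequences}

Two density operators are called orthogonal if their supports are orthogonal, or equivalently if they can be distinguished with certainty.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $\varrho$ be the initial density operator, and suppose that the states $e^{-it_jH}\varrho\,e^{it_jH}$ are mutually orthogonal. For each eigenvector $\psi$ of $\varrho$ with positive eigenvalue, the vectors $e^{-it_jH}\psi$ are then mutually orthogonal. Summing over an eigenbasis shows that $\varphi(t)=\tr(\varrho\,e^{itH})$ satisfies \eqref{eq:orth}. This is the characteristic function of the energy distribution, so Theorem~\ref{thm:mean} gives \eqref{eq:count}. Conversely, if $N\ge2$ satisfies \eqref{eq:count}, a pure state with distribution $\mu_{N,T/(N-1)}$ has mean energy at most $E$ and visits $N$ orthogonal states in time $T$. The case $N=1$ is trivial.
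\end{proof}

\begin{corollary}[Bandwidth]\label{cor:band}
Let $N\ge2$. If a probability measure supported in an interval of length $W$ has orthogonal times $t_1<\cdots<t_N$, then
\[
 WT\ge2\pi\,\frac{(N-1)^2}N.
\]
Equality forces equal gaps and a translate of $\mu_{N,\tau}$.
\end{corollary}

\begin{proof}
Take the interval to be $[0,W]$. Apply Theorem~\ref{thm:mean} to the measure and to its image under $x\mapsto W-x$. The two means add up to $W$.
\end{proof}

For equal gaps, Corollary~\ref{cor:band} is the classical bound for an arc carrying a positive measure with consecutive vanishing Fourier coefficients. A proof of that case is given by Tan and Zhang \cite[Lemma~2.1]{TZ}, who identify the extremal measure by the same Fourier inversion as in Lemma~\ref{lem:compare}.

\begin{example}[Arbitrary times]
Every finite set of times is orthogonal for some measure. It suffices to convolve the measures $\frac12(\delta_0+\delta_{\pi/(t_j-t_l)})$ over all $j>l$. This is the energy distribution of a collection of noninteracting qubits, and its evolution is not periodic when two of the differences are incommensurable.
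\end{example}

\begin{example}[One longer gap]
The measure $\mu_{k+3,1}$ has the orthogonal times $0,1,\ldots,k,k+2$. For these,
\[
 ET=\pi\Bigl(k+1+\frac1{k+3}\Bigr),\qquad
 \Delta\cdot\tau=\frac\pi{\sqrt3}\cdot\frac{k+2}{k+1}\sqrt{1-\frac1{(k+3)^2}}.
\]
Thus no positive constant independent of $k$ can be added to the right side of \eqref{eq:block}. Likewise, $\pi/\sqrt3$ is the best constant independent of $N$ in \eqref{eq:var-unequal}.
\end{example}

\begin{remark}
Margolus \cite{M1,M2} also predicts that \eqref{eq:extremal} minimizes the moments of every order $M>0$ about the ground energy, and the absolute moments of every order $M\ge2$ about the mean. Since $\int x^2\,d\mu=E^2+\Delta^2$, our results prove the first prediction for $M=1,2,\infty$ and the second for $M=2,\infty$. The other orders are not treated here.
\end{remark}

\end{document}
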